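\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ca}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Necks and bubble trees of K\"ahler-Einstein metrics}
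\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sun's theorem that bubble trees of non-collapsed
polarized K\"ahler-Einstein metrics are finite. Hilbert schemes and defining
equations are replaced by a degree bound for syzygies and a splitting of the
holomorphic functions on a neck.
\end{abstract}
\maketitle

\section{Introduction}

Singularities of non-collapsed limits of K\"ahler-Einstein metrics can be
studied by algebraic geometry. Donaldson-Sun \cite{DS1,DS2} showed that in the
polarized case such a limit is a normal projective variety, and that its tangent
cones are unique and are affine varieties. Sun \cite{Sun} went on to describe
the scales at which a singularity forms: only finitely many spaces appear, and
consecutive ones are joined along a common cone. The purpose of this paper is to
give a simpler proof of his results.

Fix $n$ and $D$. Let $\cK$ be the class of pointed compact polarized K\"ahler
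manifolds $(X,L,\omega,p)$ of dimension $n$ and diameter at most $D$, with
$\omega\in2\pi c_1(L)$ and $Ric(\omega)=c\,\omega$ for some $c\in\{1,0,-1\}$. If
$c=0$ we require $K_X$ to be trivial. These manifolds are uniformly
non-collapsed. Let $(X_j,L_j,\omega_j,p_j)$ be a sequence in $\cK$ converging to
$(X_\infty,p_\infty)$, where $p_\infty$ is a singular point. Convergence is
always pointed Gromov-Hausdorff convergence together with convergence of the
complex structures, and spaces related by a pointed holomorphic isometry are
identified.

\begin{definition}
A subsequential limit $(Z,p_Z)$ of $(X_j,\lambda_j\omega_j,p_j)$, where
$\lambda_j\geq1$, is called a \emph{bubble limit}. It is a \emph{cone limit} if
it is a metric cone with vertex $p_Z$.
\end{definition}

We write $\Ca_0(Z)$ for the tangent cone at $p_Z$ and, if $Z$ is non-compact,
$\Ca_\infty(Z)$ for the asymptotic cone. The ratio of $\Vol B(p_Z,r)$ to the
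volume of the Euclidean $r$-ball tends to limits $\Vol_0(Z)$ as $r\to0$ and
$\Vol_\infty(Z)$ as $r\to\infty$. On a cone $\Ca$ the ratio is a constant
$\Vol(\Ca)$. The following three statements are the main results of \cite{Sun}.

\begin{theorem}[Finiteness of volumes]\label{t:volume}
There is a finite set, depending only on $n$ and $D$, that contains $\Vol_0(Z)$
for every bubble limit $Z$.
\end{theorem}

\begin{definition}
A bubble limit $Z$ is a \emph{minimal bubble} if
$\Ca_\infty(Z)=\Ca_0(X_\infty)$ and $Z$ is not a cone limit.
\end{definition}

\begin{theorem}[Existence of minimal bubbles]\label{t:minimal}
One can choose $\lambda_j\to\infty$ so that every subsequential limit of
$(X_j,\lambda_j\omega_j,p_j)$ is a minimal bubble, and so that
$(X_j,\lambda_j'\omega_j,p_j)$ converges to $\Ca_0(X_\infty)$ whenever
$\lambda_j'\to\infty$ and $\lambda_j'/\lambda_j\to0$.
\end{theorem}

\begin{corollary}[Termination of the bubble tree]\label{c:tree}
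Every subsequence has a further subsequence whose bubble limits, up to scaling,
form a finite list $Z_1=X_\infty,\ Z_2,\dots,\ Z_{2k}=\C^n$. The $Z_{2\alpha}$
are cone limits, and
\[
\Ca_0(Z_{2\alpha-1})=Z_{2\alpha}\quad(\alpha\leq k),\qquad
\Ca_\infty(Z_{2\alpha+1})=Z_{2\alpha}\quad(\alpha<k).
\]
Moreover $\Vol(Z_2)<\Vol(Z_4)<\dots<\Vol(Z_{2k})$, and $k$ is bounded in terms
of $n$ and $D$.
\end{corollary}

\begin{remark}
In \cite{Sun} the monotonicity is stated for the numbers $\Vol_0(Z_\alpha)$. It
is to be read as above, since $\Vol_0(Z_{2\alpha-1})=\Vol_0(Z_{2\alpha})$.
\end{remark}

As in \cite{Sun}, there are two things to prove. The first is
Theorem~\ref{t:volume}. Sun places a convergent sequence of cones in a
multi-graded Hilbert scheme and uses the behavior of normality, rational
singularities and the $\mathbb Q$-Gorenstein condition in flat families. The
statement also follows from the later and much more general theorem of Xu-Zhuang
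\cite{XZ} on local volumes of log terminal singularities, which rests on
birational boundedness. We work with one cone at a time. Its canonical module
lies in positive degrees, so duality bounds the degrees of all its syzygies. This
leaves finitely many possibilities for the volume minimization problem of
Martelli-Sparks-Yau \cite{MSY}.

The second is that the cone cannot drift through a moduli space along a
\emph{neck}, that is, a long range of scales on which $X_j$ is almost conical.
Sun follows embeddings of the balls and their defining equations from each scale
to the next. We lift finitely many holomorphic functions at the outer end of the
neck and orthogonalize them once, at the inner end. The resulting splitting is
asymptotically the degree decomposition at all interior scales simultaneously.
It gives one finite multiplication table for each $j$, and a change of scale
only changes the basis in which the table is written.

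Several ideas here come from earlier work. The three-circle argument, and the
use of a slice together with the Matsushima and Bando-Mabuchi theorems, are from
\cite{DS2} and were applied to necks in \cite{Sun}. Recording a cone by its
truncated multiplication table in orthonormal bases appears in the recent proof
by Dai-Liu \cite[Sections 2 and 12]{DL} of the uniqueness of tangent cones
without polarization, and the end of our argument is parallel to theirs. They
work at a point of a fixed limit space, where the vanishing order of germs
supplies a graded algebra. A neck has finite length and carries no such
valuation, and our splitting takes its place. The splitting is modeled on the
classical construction of exponential dichotomies \cite{Coppel}. The syzygy
bound is a standard use of graded duality \cite{BH}. For examples and for
algebraic counterparts of the bubble tree, see \cite{dBS,Odaka}.

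No result of \cite{Sun,XZ,DL} is used in the proofs. Nor do we use the
uniqueness of tangent and asymptotic cones, which is recovered along the way.

\section{Preliminaries}

\subsection{Limit spaces and holomorphic functions}

For a pointed space $Z$ and $t\in\R$, let $Z^t$ be $Z$ with distances multiplied
by $e^t$. We call $t$ a \emph{scale}. Let $B(t)\subset Z$ be the ball of radius
$e^{-t}$ about the base point, which is the unit ball of $Z^t$, and put
\[
\langle f,g\rangle_t=\frac1{\Vol B(t)}\int_{B(t)}f\bar g,\qquad
\|f\|_t^2=\langle f,f\rangle_t .
\]
Let $\overline\cK$ be the closure of $\{X^t: X\in\cK,\ t\geq0\}$. Let
$\fC\subset\overline\cK$ be the closed subset of metric cones based at a vertex
$O$. It depends only on $n$ and $D$. We use the following facts from
\cite{CC1,CC2,Colding} and \cite[Section 2]{DS2}. (Scales with $e^{2t}$ not an
integer cause no difficulty, as one can round $e^{2t}$.)

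\smallskip
\textbf{(1).} $\overline\cK$ is compact and metrizable. Its elements are normal
complex spaces, and convergence is smooth over the regular set, which is
connected.

\textbf{(2).} Volumes of balls converge. Tangent cones of elements of
$\overline\cK$, and asymptotic cones of non-compact elements, lie in $\fC$. A
non-compact $Z\in\overline\cK$ lies in $\fC$ if and only if
$\Vol_0(Z)=\Vol_\infty(Z)$. The base point is regular if and only if
$\Vol_0(Z)=1$.

\textbf{(3).} Holomorphic functions satisfy uniform interior sup and Lipschitz
bounds in terms of their $L^2$ norms. So if $Z_j\to Z$ and the $f_j$ are
holomorphic on $B(t)\subset Z_j$ with $\|f_j\|_t$ bounded, a subsequence
converges locally uniformly to a holomorphic function $f$ on $B(t)\subset Z$.
We have $\|f\|_t\leq\liminf\|f_j\|_t$, and $\|f\|_{t'}=\lim\|f_j\|_{t'}$ for
$t'>t$. If $g_j\to g$ uniformly on $B(t)$, then
$\langle f_j,g_j\rangle_t\to\langle f,g\rangle_t$.

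\textbf{(4).} Suppose $Z_j\to\Ca\in\fC$, and let $f$ be holomorphic on $\Ca$.
Then on any given ball about $O$, $f$ is a uniform limit of holomorphic functions
on the corresponding balls of $Z_j$. We call these \emph{lifts} of $f$.

\subsection{Cone limits}

Each $\Ca\in\fC$ is its own tangent cone, so the results of \cite{DS2} on
tangent cones apply to it. Let $R_\mu=R_\mu(\Ca)$ be the space of holomorphic
functions that are homogeneous of degree $\mu$ under dilations, and put
$R_{\leq\nu}=\bigoplus_{\mu\leq\nu}R_\mu$.

\smallskip
\textbf{(5).} (\cite[Section 2.3]{DS2}) The ring
$R=R(\Ca)=\bigoplus_\mu R_\mu$ is a finitely generated normal domain,
$R_0=\C$, and $\Ca=\Spec R$. A holomorphic function on $B(t)$ has an orthogonal
expansion $f=\sum f_\mu$ with $f_\mu\in R_\mu$, and
\begin{equation}\label{e:expansion}
\|f\|_t^2=\sum_\mu e^{-2\mu t}\|f_\mu\|_0^2 .
\end{equation}

The \emph{Hilbert function} of $\Ca$ is $h_\Ca(\mu)=\dim R_\mu$. Its support is
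the \emph{holomorphic spectrum} $\cS(\Ca)$, a discrete subset of $[0,\infty)$.
By the Lipschitz bound at $O$, every positive degree is at least $1$. Let
$\Aut(\Ca)$ be the group of graded automorphisms of $R$.

\smallskip
\textbf{(6).} (Matsushima and Bando-Mabuchi theorems, \cite[Appendix]{DS2}) The
group $\Aut(\Ca)$ is reductive. Two cones in $\fC$ with isomorphic graded rings
are holomorphically isometric.

\begin{lemma}\label{l:Omega}
There is $l=l(n,D)\geq1$ such that the regular set of each $\Ca\in\fC$ carries a
non-zero parallel section $\Omega$ of $K^l$. It has degree $nl$, and $R(\Ca)$ is
Cohen-Macaulay.
\end{lemma}

\begin{proof}
Let $X\in\cK$. If $c=\pm1$, the partial $C^0$ estimate and the gradient estimate
\cite[Theorem 1.1 and Proposition 2.1]{DS1} give a holomorphic section $s$ of
$K_X^{\mp l}$ with $|s(p)|=1$ and $|\nabla s|\leq C$, where $l$ and $C$ depend
only on $n$ and $D$. If $c=0$ there is a parallel such section. On $X^t$, after
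renormalizing, we have $|s(p)|=1$ and $|\nabla s|\leq Ce^{-t}$. Now $\Ca$ is a
limit of spaces $X^t$ with $t\to\infty$. Passing to the limit, and dualizing if
necessary, we obtain $\Omega$. Its degree is $nl$ because
$\nabla(r\partial_r)=\mathrm{Id}$.

A homogeneous algebraic section of $K^l$ is $\Omega$ times a homogeneous
holomorphic function, so $\Omega$ is algebraic. The measure
$(\Omega\wedge\overline\Omega)^{1/l}$ is a multiple of the Riemannian volume and
hence is locally finite on $\Ca$. Thus $\Ca$ is log terminal
\cite[Lemma 6.4]{EGZ}, and therefore Cohen-Macaulay
\cite[Theorems 5.22 and 5.10]{KM}.
\end{proof}

Suppose an algebraic torus $T$ acts faithfully on $\Ca$, with weight spaces
$R^\chi$ and real cocharacter space $\ft$. Suppose also that the grading is
induced by some $w\in\ft$, so that $R^\chi\subset R_{\chi(w)}$. Since the units
of $R$ are constant, $\Omega$ is a $T$-eigenvector. Write its weight as $lA$,
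where $A\in\ft^*$. Let $\ft^+$ be the set of $u\in\ft$ on which all non-zero
weights of $R$ are positive. For $u\in\ft^+$ put
\[
F(u)=\sum_\chi\dim R^\chi\,e^{-\chi(u)},\qquad
\mathbb V(u)=\lim_{s\to0^+}s^nF(su).
\]

\textbf{(7).} (Volume minimization) The vector $w$ is the unique minimum point
of $\mathbb V$ on $\ft^+\cap\{A=n\}$, and $\mathbb V(w)=\Vol(\Ca)$.

\smallskip
This is due to \cite{MSY} for a smooth link. For singular cones see
\cite[Appendix]{DS2}, \cite[Appendix C]{HS} and
\cite[Section 3 and Theorem 5.5]{LX}.

\section{Finiteness of volumes}

Here we prove Theorem~\ref{t:volume}. The first lemma is a familiar consequence
of (3) and (4); compare \cite[Lemma 3.1]{Sun}.

\begin{lemma}\label{l:spectrum}
Suppose $\Ca_i\to\Ca$ in $\fC$ and $0<\nu\notin\cS(\Ca)$. Then, after passing to
a subsequence, orthonormal bases of $R_{\leq\nu}(\Ca_i)$ converge locally
uniformly to an orthonormal basis of $R_{\leq\nu}(\Ca)$.
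\end{lemma}

\begin{proof}
By \eqref{e:expansion} and (3), orthonormal families in $R_{\leq\nu}(\Ca_i)$
subconverge to orthonormal families in $R_{\leq\nu}(\Ca)$. So we may assume that
orthonormal bases converge to a basis of a subspace $P\subset R_{\leq\nu}(\Ca)$.
Let $f\in R_{\leq\nu}(\Ca)$ be orthogonal to $P$, and take lifts $f_i$ on
$B(0)$. Their projections to $R_{\leq\nu}(\Ca_i)$ tend to zero, so we may
subtract them. Then $\|f_i\|_1\leq e^{-\nu}\|f_i\|_0$, and the same inequality
holds for $f$. All components of $f$ have degree less than $\nu$, so $f=0$.
\end{proof}

\begin{lemma}\label{l:syzygy}
Let $\Ca\in\fC$. Let $z_1,\dots,z_N\in R$ be homogeneous of degrees $w_a>0$,
with $O$ as their only common zero. Then $R$ is a finite module over the
polynomial ring $S$ in the variables $z_a$, and all terms of its minimal graded
free resolution are generated in degrees less than $\sum w_a$.
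\end{lemma}

\begin{proof}
Finiteness follows from the graded Nakayama lemma. As $R$ is Cohen-Macaulay, its
minimal resolution $M_\bullet$ has length $N-n$. Put
$\omega_S=S\,dz_1\wedge\dots\wedge dz_N$. By duality
\cite[Sections 3.3 and 3.6]{BH}, $\Hom_S(M_\bullet,\omega_S)$ is a minimal free
resolution of
\[
\Ext_S^{N-n}(R,\omega_S)=H^0(\Ca^{reg},K).
\]
This identification is canonical, so it respects the gradings. If $\sigma$ is a
non-zero homogeneous element of the right side, then $\sigma^l\in R\,\Omega$,
and so $\deg\sigma\geq n$. Hence every generator in the dual resolution has
degree at least $n$. A generator of degree $e$ in $M_\bullet$ is dual to one of
degree $\sum w_a-e$, so $e\leq\sum w_a-n$.
\end{proof}

\begin{proposition}\label{p:presentation}
There is an integer $d=d(n,D)$ with the following property. For each
$\Ca\in\fC$ we can write $R(\Ca)=S/I$, where $S=\C[z_1,\dots,z_N]$, $N\leq d$,
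and $w_a=\deg z_a\in[1,d]$, in such a way that all terms of the minimal free
resolution of $R(\Ca)$ over $S$ are generated in degrees at most $d$. In
particular $I$ is generated in degrees at most $d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:spectrum} and the compactness of $\fC$, $\dim R_{\leq\nu}$ is
bounded on $\fC$ for each $\nu$. We claim there is $d_0$ such that, on every
$\Ca\in\fC$, the homogeneous functions with degree in $(0,d_0]$ have no common
zero except $O$. Otherwise there are $\Ca_i\to\Ca$ and points $q_i\to q$, at
distance $1$ from the vertices, such that $f(q_i)=f(O)$ for all
$f\in R_{\leq i}(\Ca_i)$. By Lemma~\ref{l:spectrum}, $f(q)=f(O)$ for all
$f\in R(\Ca)$, which is absurd.

Apply Lemma~\ref{l:syzygy} to a homogeneous basis of
$\bigoplus_{0<\mu\leq d_0}R_\mu$. It shows that the algebra $R$ is generated in
degrees at most some $d_1=d_1(n,D)$. Then apply it again to a homogeneous basis
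of $\bigoplus_{0<\mu\leq d_1}R_\mu$.
\end{proof}

\begin{proposition}\label{p:finite}
The functions $\Ca\mapsto\Vol(\Ca)$ and $\Ca\mapsto h_\Ca$ take finitely many
values on $\fC$. Moreover $h_\Ca$ is locally constant on $\fC$.
\end{proposition}

\begin{proof}
Take a presentation as in Proposition~\ref{p:presentation}. Let
$\ft\subset\R^N$ be the rational subspace defined by the equations
\[
\langle\alpha-\beta,u\rangle=0\qquad
\text{for all }\alpha,\beta\in\mathbb Z_{\geq0}^N\text{ with }
\langle\alpha,w\rangle=\langle\beta,w\rangle\leq d,
\]
and let $T\subset(\C^*)^N$ be the corresponding torus. Then $w\in\ft$. The
homogeneous generators of $I$ are $T$-eigenvectors, so $T$ acts faithfully on
$\Ca$, and $\ft^+=\ft\cap\R^N_{>0}$. We check that there are finitely many
possibilities for $(N,\ft,F,A)$.

Since $w_a\geq1$, the multi-indices above satisfy $|\alpha|,|\beta|\leq d$. So
there are finitely many possibilities for $(N,\ft)$.

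The free resolution shows that $F(u)\prod_a(1-e^{-u_a})$ is the alternating sum
of the $T$-characters of the spaces $\Tor_i^S(R,\C)$. These spaces lie in
degrees at most $d$ and are computed by the Koszul complex. Hence they are
equivariant subquotients of the tensor product of $\Lambda^i\C^N$ with the
polynomials of ordinary degree at most $d$. So there are finitely many
possibilities for $F$.

Finally, choose indices with $dz_{a_1}\wedge\dots\wedge dz_{a_n}\neq0$ on $\Ca$.
The $l$-th power of this form is $f\Omega$, where $f\in R$ is a $T$-eigenvector
of degree at most $lnd$. Thus $f$ has the weight of a monomial $z^\alpha$ with
$|\alpha|\leq lnd$, and
\[
A(u)=u_{a_1}+\dots+u_{a_n}-l^{-1}\langle\alpha,u\rangle .
\]
So there are finitely many possibilities for $A$.

By (7) these data determine $w$ and $\Vol(\Ca)$. They then determine
$F(sw)=\sum_\mu h_\Ca(\mu)e^{-s\mu}$, and hence $h_\Ca$. By
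Lemma~\ref{l:spectrum}, the cones with a given Hilbert function form a closed
subset of $\fC$. There are finitely many such subsets, so each is also open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:volume}]
The number $\Vol_0(Z)$ is the volume of a tangent cone of $Z$, and this cone
lies in $\fC$.
\end{proof}

\section{Existence of minimal bubbles}

\begin{definition}
Let $0\leq a_j<b_j\leq\infty$ with $b_j-a_j\to\infty$. A sequence of scales
$t_j$ is \emph{interior} if $t_j-a_j\to\infty$ and $b_j-t_j\to\infty$. We call
$(a_j,b_j)$ a \emph{neck} if, for every interior sequence, all subsequential
limits of $X_j^{t_j}$ are cone limits.
\end{definition}

A neck remains a neck along any subsequence. The main point is the following.

\begin{theorem}[Rigidity of necks]\label{t:neck}
If $(a_j,b_j)$ is a neck and $X_j^{s_j}\to\Ca$ for one interior sequence $s_j$,
then $X_j^{t_j}\to\Ca$ for every interior sequence $t_j$.
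\end{theorem}

We first deduce the results in the introduction. Let $\Theta_j(t)$ be the volume
of $B(t)\subset X_j$ divided by the volume of the ball of the same radius in the
simply connected real space form of dimension $2n$ with $Ric=-g$. This function
is continuous and non-decreasing, and it tends to $1$ as $t\to\infty$. For fixed
$t$ we have $\lim_j\Theta_j(t)\leq\Vol_0(X_\infty)<1$.

Let $v_1<\dots<v_m=1$ be the values of $\Vol$ on $\fC$. Let $\Sigma$ be the
non-empty set of those midpoints $(v_i+v_{i+1})/2$ which exceed
$\Vol_0(X_\infty)$. For $\theta\in\Sigma$ and large $j$, choose $\tau_j(\theta)$
with $\Theta_j(\tau_j(\theta))=\theta$. Then $\tau_j(\theta)\to\infty$.

\begin{lemma}\label{l:levels}
No subsequential limit at the scales $\tau_j(\theta)$ is a cone limit. If
$t_j\to\infty$ and $|t_j-\tau_j(\theta)|\to\infty$ for every $\theta\in\Sigma$,
then every subsequential limit at the scales $t_j$ is a cone limit.
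\end{lemma}

\begin{proof}
The first statement holds because $\theta$ is not one of the $v_i$. For the
second, let $Z$ be such a limit. By monotonicity,
$\Vol_0(X_\infty)\leq\Vol_\infty(Z)\leq\Vol_0(Z)$, and these numbers are among
the $v_i$. If $Z$ is not a cone limit, some $\theta\in\Sigma$ lies strictly
between the last two. Then for a fixed large $s$ we have
$\Theta_j(t_j-s)<\theta<\Theta_j(t_j+s)$ along a subsequence. This gives
$|t_j-\tau_j(\theta)|<s$, a contradiction.
\end{proof}

Suppose $(a_j,b_j)$ is a neck and $X_j^{a_j}\to Z$. By a diagonal argument, any
tangent cone of $Z$ at $p_Z$ is the limit of $X_j^{a_j+\sigma_j}$ for some
$\sigma_j\to\infty$, which may be taken to grow as slowly as we wish. So
Theorem~\ref{t:neck} gives
\begin{equation}\label{e:ends}
X_j^{t_j}\to\Ca_0(Z)\quad\text{for every interior sequence }t_j .
\end{equation}
If in addition $X_j^{b_j}\to Z'$ along a subsequence, the scales $b_j-\sigma_j$
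show in the same way that every asymptotic cone of $Z'$ equals $\Ca_0(Z)$. In
particular these tangent and asymptotic cones are unique.

\begin{proof}[Proof of Theorem~\ref{t:minimal}]
Put $\tau_j=\tau_j(\min\Sigma)$, and let $\lambda_j$ be the integer part of
$e^{2\tau_j}$. By Lemma~\ref{l:levels}, $(0,\tau_j)$ is a neck. The assertion
about $\lambda_j'$ is \eqref{e:ends} with $Z=X_\infty$. A subsequential limit at
the scales $\tau_j$ has asymptotic cone $\Ca_0(X_\infty)$, as we have just seen,
and it is not a cone limit by Lemma~\ref{l:levels}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:tree}]
Pass to a subsequence along which each difference
$|\tau_j(\theta)-\tau_j(\theta')|$ is bounded or tends to infinity. Keep one
sequence from each class of sequences with bounded differences, and add the zero
sequence. This gives
\[
0=\tau_j^1<\tau_j^2<\dots<\tau_j^k<\tau_j^{k+1}:=\infty,\qquad k\leq m.
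\]
We may assume that $X_j^{\tau_j^\alpha}\to Z_{2\alpha-1}$ for each
$\alpha\leq k$. By Lemma~\ref{l:levels} each $(\tau_j^\alpha,\tau_j^{\alpha+1})$
is a neck. So all its interior sequences have the limit
$Z_{2\alpha}:=\Ca_0(Z_{2\alpha-1})$, which equals $\Ca_\infty(Z_{2\alpha+1})$ if
$\alpha<k$. The last neck contains scales growing so fast that the limit is
$\C^n$, so $Z_{2k}=\C^n$. For $1\leq\alpha<k$ the space $Z_{2\alpha+1}$ is not a
cone limit, so $\Vol(Z_{2\alpha})<\Vol(Z_{2\alpha+2})$.

Finally, take any sequence $t_j\geq0$. Along a subsequence, either it is
interior to one of these necks, or some $t_j-\tau_j^\alpha$ converges. Thus every
bubble limit is a rescaling of a space in the list.
\end{proof}

It remains to prove Theorem~\ref{t:neck}. Suppose it fails. After passing to a
subsequence, we have interior sequences $s_j$ and $t_j$ with
\begin{equation}\label{e:two}
X_j^{s_j}\to\Ca,\qquad X_j^{t_j}\to\Ca',\qquad\Ca\neq\Ca' .
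\end{equation}
Among all subsequential limits at interior scales, choose one whose automorphism
group has least dimension. It differs from $\Ca$ or from $\Ca'$. So after passing
to a subsequence and renaming, we may assume in \eqref{e:two} that
\begin{equation}\label{e:min}
\dim\Aut(\Ca)\leq\dim\Aut(\Ca'')\quad
\text{for all subsequential limits $\Ca''$ at interior scales.}
\end{equation}

Next, replace $a_j$ and $b_j$ by interior sequences of integers, chosen so that
$s_j$ and $t_j$ remain interior. Then all subsequential limits at scales in the
closed intervals $[a_j,b_j]$ lie in $\fC$. We may assume that $X_j^{a_j}$ and
$X_j^{b_j}$ converge.

All these limits have the same Hilbert function $h$. Indeed, by
Proposition~\ref{p:finite} the Hilbert function divides $\fC$ into finitely many
compact sets, and these have disjoint neighborhoods in $\overline\cK$. For large
$j$ the continuous path $t\mapsto X_j^t$, $t\in[a_j,b_j]$, lies in the union of
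the neighborhoods. Hence it lies in the one containing $\lim X_j^{a_j}$. Let
$\cS$ be the support of $h$, and put $\cS_d=\cS\cap[0,d]$, with $d$ as in
Proposition~\ref{p:presentation}.

\subsection{Splitting the functions on a neck}

Let $\cO_j$ be the algebra of bounded holomorphic functions on
$B(a_j)\subset X_j$. By unique continuation, $\langle\cdot,\cdot\rangle_t$ is an
inner product on $\cO_j$ for every $t\geq a_j$. The next lemma is a form of the
three-circle argument of \cite[Proposition 3.7]{DS2}.

\begin{lemma}\label{l:convex}
Fix $\nu\notin\cS$. For large $j$ and all $f\in\cO_j$, the sequence
$k\mapsto e^{2\nu k}\|f\|_k^2$ is convex on the integers in $[a_j,b_j+1]$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are integers $k_j\in(a_j,b_j]$ and
functions $f_j$ with
\[
\|f_j\|_{k_j}=1,\qquad
e^{-2\nu}\|f_j\|_{k_j-1}^2+e^{2\nu}\|f_j\|_{k_j+1}^2<2 .
\]
We may assume that $X_j^{k_j}$ converges to a cone, and that $f_j$ converges to
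a function $f$ on the ball $B(-1)$ of this cone. By (3) and \eqref{e:expansion},
\[
\sum_\mu\|f_\mu\|_0^2=1,\qquad
\sum_\mu\cosh(2\mu-2\nu)\,\|f_\mu\|_0^2\leq1 .
\]
This is impossible, since $\nu\notin\cS$.
\end{proof}

Choose a homogeneous orthonormal basis of $R_{\leq d}$ on the cone
$\lim X_j^{a_j}$, and lift it to $\cO_j$ by (4). For $\mu\in\cS_d$ define the
following subspaces of $\cO_j$, omitting $j$ from the notation:
\begin{itemize}
\item $P_\mu$ is the span of the lifts of the basis elements of degree at most
$\mu$;
\item $Q_\mu$ is the orthogonal complement of $P_\mu$ for the inner product
$\langle\cdot,\cdot\rangle_{b_j}$;
\item $E_\mu=P_\mu\cap\bigcap_{\mu'<\mu}Q_{\mu'}$.
\end{itemize}
For large $j$ we have $\dim E_\mu=h(\mu)$ and
\begin{equation}\label{e:split}
\cO_j=E\oplus Q,\qquad E=\bigoplus_{\mu\in\cS_d}E_\mu,\qquad
Q=\bigcap_{\mu\in\cS_d}Q_\mu .
\end{equation}

\begin{proposition}\label{p:split}
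Let $r_j$ be interior, and suppose $X_j^{r_j}\to\Ca''$.
\begin{enumerate}
\item[(a)] Bases of $E_\mu$ which are orthonormal for
$\langle\cdot,\cdot\rangle_{r_j}$ subconverge, locally uniformly on all of
$\Ca''$, to an orthonormal basis of $R_\mu(\Ca'')$.
\item[(b)] If $f_j\in Q$ and $\|f_j\|_{r_j}$ is bounded, then any subsequential
limit of $f_j$ on the unit ball of $\Ca''$ has no component of degree at most
$d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\mu\in\cS_d$. Let $\mu^+$ be the next element of $\cS$, and fix
$\nu\in(\mu,\mu^+)$.

By \eqref{e:expansion} and the uniform convergence of the lifts, for large $j$
every $f\in P_\mu$ satisfies $\|f\|_{a_j+1}\geq e^{-\nu}\|f\|_{a_j}$. So the
convex sequence in Lemma~\ref{l:convex} is non-decreasing. Using volume doubling
to pass from integer to real scales, we get
\begin{equation}\label{e:P}
\|f\|_t\leq Ce^{\nu(t'-t)}\|f\|_{t'}\qquad
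(f\in P_\mu,\ a_j\leq t\leq t'\leq b_j),
\end{equation}
with $C$ independent of $j$. Take $t'=r_j$ or $t'=b_j$. In both cases
$t'-a_j\to\infty$. Hence orthonormal bases of $P_\mu$ at scale $t'$ subconverge,
locally uniformly on the whole limit cone, to an orthonormal family of functions
with growth rate at most $\nu$. By \eqref{e:expansion} this family lies in
$R_{\leq\mu}$. Since the cone has Hilbert function $h$, the family is a basis of
$R_{\leq\mu}$.

We claim that for large $j$ every $f\in Q_\mu$ satisfies
$\|f\|_{b_j+1}\leq e^{-\nu}\|f\|_{b_j}$. If not, normalize counterexamples by
$\|f_j\|_{b_j}=1$. A subsequential limit $f$ on the unit ball of
$\lim X_j^{b_j}$ has $\|f\|_0\leq1$ and $\|f\|_1\geq e^{-\nu}$. By the previous
paragraph and (3), $f$ is orthogonal to $R_{\leq\mu}$. Then \eqref{e:expansion}
gives $\|f\|_1\leq e^{-\mu^+}$, a contradiction.

So for $f\in Q_\mu$ the convex sequence in Lemma~\ref{l:convex} is
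non-increasing, and
\begin{equation}\label{e:Q}
\|f\|_{t'}\leq Ce^{-\nu(t'-t)}\|f\|_t\qquad
(f\in Q_\mu,\ a_j\leq t\leq t'\leq b_j).
\end{equation}
Take $t=r_j$. Since $b_j-r_j\to\infty$, a limit of elements of $Q_\mu$ with
bounded norm at scale $r_j$ decays at $O$ with rate at least $\nu$. Hence it has
no component of degree at most $\mu$.

Taking $\mu=\max\cS_d$ gives (b). We have also shown that orthonormal bases of
$E_\mu$ subconverge to orthonormal families in $R_{\leq\mu}$ with no components
of degree less than $\mu$. As $\dim E_\mu=h(\mu)$, this gives (a).
\end{proof}

\subsection{Multiplication tables}

Put $V_\mu=\C^{h(\mu)}$ for $\mu\in\cS_d$, and
\[
W=\bigoplus_{\mu+\mu'\leq d}\Hom(V_\mu\otimes V_{\mu'},V_{\mu+\mu'}),\qquad
G=\prod_\mu GL(V_\mu),\qquad U=\prod_\mu U(V_\mu).
\]
Here $\mu+\mu'\in\cS$ because the rings are domains. The group $G$ acts linearly
on $W$. Let $\Ca''\in\fC$ have Hilbert function $h$. Writing the multiplication
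of $R(\Ca'')$ in orthonormal bases of the spaces $R_\mu$ gives a point of $W$.
Varying the bases gives a compact $U$-orbit $[\Ca'']\subset W$.

By Proposition~\ref{p:presentation}, the rings of our cones have generators and
relations in degrees at most $d$. So a graded isomorphism between their
truncations $R/R_{>d}$ extends uniquely to the full rings. Together with (6) this
has two consequences:
\begin{itemize}
\item[(i)] the stabilizer in $G$ of a point of $[\Ca'']$ is isomorphic to
$\Aut(\Ca'')$, and so is reductive;
\item[(ii)] if $[\Ca'']$ and $[\Ca''']$ lie in the same $G$-orbit, then
$\Ca''=\Ca'''$, and so $[\Ca'']=[\Ca''']$.
\end{itemize}

Now return to $X_j$. For $f\in E_\mu$ and $g\in E_{\mu'}$ with $\mu+\mu'\leq d$,
let $f*g$ be the $E_{\mu+\mu'}$-component of $fg$ in \eqref{e:split}. This
product need not be associative, but it does not depend on a scale. Fix a basis
of each $E_\mu$, and apply the Gram-Schmidt process for
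$\langle\cdot,\cdot\rangle_t$. Let $x_j(t)\in W$ be the table of $*$ in the
resulting bases. These bases vary continuously with $t$, so
\begin{equation}\label{e:orbit}
x_j(t)=g_j(t)\cdot x_j(a_j)\quad\text{for a continuous path }
g_j:[a_j,b_j]\to G .
\end{equation}

\begin{lemma}\label{l:table}
If $r_j$ is interior and $X_j^{r_j}\to\Ca''$, then $x_j(r_j)$ subconverges to a
point of $[\Ca'']$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:split}(a) we may assume that the chosen bases at scale
$r_j$ converge to a homogeneous orthonormal basis of $R_{\leq d}(\Ca'')$. Let
$f_j\to f$ and $f_j'\to f'$ be basis elements whose degrees have sum at most
$d$. Write
\[
f_jf_j'=e_j+q_j,\qquad e_j\in E,\quad q_j\in Q.
\]
Let $m_j\geq1$ be the maximum of $1$ and the absolute values of the coefficients
of $e_j$ in the basis.

Along a subsequence, $1/m_j\to\gamma\geq0$ and
$e_j/m_j\to e\in R_{\leq d}(\Ca'')$. Then $q_j/m_j$ converges locally uniformly
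to $\gamma ff'-e\in R_{\leq d}(\Ca'')$. By Proposition~\ref{p:split}(b) this
limit is zero. If $\gamma=0$ we get $e=0$, although $e$ has a coefficient of
absolute value $1$. So $\gamma>0$, and the coefficients of $e_j$ converge to
those of $ff'$.
\end{proof}

The last ingredient is a local consequence of the slice construction; compare
\cite{Luna}.

\begin{proposition}\label{p:slice}
Suppose the stabilizer $H=G_y$ of $y\in W$ is reductive. Then there are an open
neighborhood $\mathcal N$ of $Uy$ and a continuous function
$\rho:\mathcal N\to\R$ with $\rho(y)=0$, such that for every $x\in\mathcal N$:
\begin{enumerate}
\item[(a)] $\rho(gx)=\rho(x)$ for all $g\in G$ sufficiently close to the
identity;
\item[(b)] if $\rho(x)=0$ and $\dim G_x\geq\dim H$, then $x\in Gy$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W'$ be an $H$-invariant complement to the tangent space of $Gy$ at $y$. The
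$G$-equivariant map
\[
\Phi:G\times_HW'\to W,\qquad[g,v]\mapsto g(y+v),
\]
is injective on the zero section and is a local diffeomorphism at each of its
points. So it maps a neighborhood of the compact set $\{[u,0]:u\in U\}$
diffeomorphically onto a neighborhood $\mathcal N$ of $Uy$.

Let $H^\circ$ be the identity component of $H$. Let $v\mapsto v_0$ be the
$H$-equivariant projection of $W'$ onto the subspace of $H^\circ$-fixed vectors.
Choose a norm on this subspace which is invariant under the finite group
$H/H^\circ$. Then $[g,v]\mapsto|v_0|$ is a well-defined $G$-invariant function on
$G\times_HW'$. Transferring it to $\mathcal N$ by $\Phi$ gives a function $\rho$
satisfying (a).

Let $x\in\mathcal N$ correspond to $[g,v]$. Since $\Phi$ is an equivariant local
diffeomorphism, $\dim G_x=\dim H_v$. If this is at least $\dim H$, then
$H^\circ$ fixes $v$, so $v=v_0$. If also $\rho(x)=0$, then $v=0$ and $x=gy$.
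\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neck}]
By \eqref{e:two} and Lemma~\ref{l:table}, we may assume that
$x_j(s_j)\to y\in[\Ca]$ and $x_j(t_j)\to y'\in[\Ca']$. By (ii),
$y'\notin[\Ca]=Uy$. By (i), Proposition~\ref{p:slice} applies to $y$. Choose
$\delta>0$, smaller than the distance from $y'$ to $Uy$, such that the closed
$\delta$-neighborhood of $Uy$ lies in $\mathcal N$.

Move $t$ from $s_j$ toward $t_j$, and let $r_j$ be the first scale at which
$x_j(t)$ has distance $\delta$ from $Uy$. This exists for large $j$, and the
sequence $r_j$ is interior. Along a subsequence, $X_j^{r_j}\to\Ca''$ and
$x_j(r_j)\to y''\in[\Ca'']$. The point $y''$ has distance $\delta$ from $Uy$.

Between $s_j$ and $r_j$ the path $x_j(t)$ stays in $\mathcal N$. By
\eqref{e:orbit} and Proposition~\ref{p:slice}(a), $\rho$ is constant along it.
Hence
\[
\rho(y'')=\lim_j\rho(x_j(r_j))=\lim_j\rho(x_j(s_j))=0 .
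\]
By (i) and \eqref{e:min}, $\dim G_{y''}\geq\dim G_y$. So $y''\in Gy$ by
Proposition~\ref{p:slice}(b). Then (ii) gives $y''\in[\Ca]=Uy$, a contradiction.
\end{proof}

\section{Discussion}

\subsection{Comparison with the original argument}

The inputs from the theory of limit spaces are those used in \cite{Sun}, except
that the two-step degeneration of \cite{DS2} is not needed. We never embed a
ball of $X_j$, so the question of whether such embeddings converge in a flat
family does not arise. Also, the proof of Theorem~\ref{t:neck} does not refer to
the space at either end of the original neck. It therefore treats all levels of
the bubble tree at once, and no algebraic description of one bubble is needed to
construct the next. The price is that we obtain no equations for the bubbles. In
particular we say nothing about the conjectural algebraic characterization of
minimal bubbles in \cite[Section 5.1]{Sun}.

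\subsection{The role of the polarization}

Beyond non-collapsing, the polarization enters only through the facts recalled
in Section~2 and the uniform integer $l$ of Lemma~\ref{l:Omega}. Dai-Liu
\cite{DL} have recently developed much of the theory of holomorphic functions on
limit spaces without a polarization. It is natural to ask whether their results
supply all of these inputs for arbitrary non-collapsed K\"ahler-Einstein
sequences. We have not verified this.

\end{document}
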